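\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newcommand{\Cp}{\mathcal C_{parab}}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\Ld}{\mathcal L}
\newcommand{\Hy}{\mathcal H}
\newcommand{\PP}{\mathfrak P}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\BB}{\mathbb B}
\title{Curve graphs for Artin-Tits groups of type $D$, $\widetilde B$, $E_6$, $F_4$ and $H_3$ are hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The graph of irreducible parabolic subgroups of an Artin-Tits group generalizes the curve graph of a punctured disk. Masur and Minsky proved that it is hyperbolic in type $A_n$, and Calvez and Cisneros de la Cruz did so in types $B_n$, $\widetilde A_n$ and $\widetilde C_n$.

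We prove hyperbolicity for two more infinite families, $D_n$ and $\widetilde B_n$, by means of a bundle of trees over a graph of curves in an orbifold.

We also prove it in types $E_6$, $F_4$ and $H_3$, by means of branched covers of complex hyperbolic space. Thus the graph is hyperbolic for every irreducible Artin-Tits group of spherical type and rank at least 3, with the possible exceptions of $E_7$, $E_8$ and $H_4$.
\end{abstract}

\section{Introduction and background}

Let $\Gamma$ be a Coxeter graph with finite vertex set $S$ and labels $m_{st}$. The \emph{Artin-Tits group} $A=A_\Gamma$ is generated by $S$, with a relation $sts\cdots=tst\cdots$ ($m_{st}$ letters on each side) whenever $m_{st}<\infty$. Killing the squares of the generators gives the Coxeter group $W=W_\Gamma$. The type of $A$ is \emph{spherical} if $W$ is finite and \emph{euclidean} if $W$ is an affine reflection group.

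The conjugates of the subgroups $A_T=\langle T\rangle$, $T\subset S$, are the \emph{parabolic subgroups}. Such a subgroup is \emph{proper} if $T\neq S$, and \emph{irreducible} if $T$ spans a non-empty connected subgraph. Throughout, $\Gamma$ is connected and has at least three vertices.

When $A$ is a braid group, its proper irreducible parabolic subgroups correspond to the essential curves in a punctured disk. This led Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest to the following analogue of the curve graph.

\begin{definition}[\cite{CGGMW,MW}]
The vertices of the graph $\Cp(\Gamma)$ are the proper irreducible parabolic subgroups of $A_\Gamma$. Two distinct vertices are adjacent if one contains the other, or if they commute elementwise and intersect trivially.
\end{definition}

Edges have length one, and $A_\Gamma$ acts by conjugation. The graph is connected, because the subgroups $A_T$ span a connected subgraph and each generator fixes one of its vertices (see \cite[Lemma 5.2]{MW}). In spherical type it has infinite diameter \cite[Corollary 4.13]{CW}, and it is conjectured to be hyperbolic \cite[Conjecture 4.7]{CW}.

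In type $A_n$, hyperbolicity is the theorem of Masur and Minsky \cite{MM}. Calvez and Cisneros de la Cruz \cite{CC} proved it in types $B_n$, $\widetilde A_n$ and $\widetilde C_n$, by identifying $\Cp(\Gamma)$ with a subgraph of the curve graph of a punctured disk. To our knowledge these are the only spherical or euclidean types treated so far. There are related results for the complex braid groups of type $G(de,e,n)$ with $d>1$ \cite[Theorem 1.5]{GM}, a condition which excludes $D_n=G(2,2,n)$, and for Artin-Tits groups of large and hyperbolic type \cite{HMS}.

Our first result adds two infinite families.

\begin{theorem}\label{T:DB}
Let $\Gamma=D_n$ with $n\geqslant4$, or $\Gamma=\widetilde B_n$ with $n\geqslant 3$. Then $\Cp(\Gamma)$ is hyperbolic and has infinite diameter.
\end{theorem}

The second concerns exceptional groups.

\begin{theorem}\label{T:Exc}
The graphs $\Cp(E_6)$, $\Cp(F_4)$ and $\Cp(H_3)$ are hyperbolic.
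\end{theorem}

Let $X_{NP}(\Gamma)$ be the union of the normalizers of the proper irreducible subgroups $A_T$. A generating set is called a \emph{hyperbolic structure} when its Cayley graph is hyperbolic.

\begin{corollary}\label{C:All}
Let $\Gamma$ be of spherical type and different from $E_7$, $E_8$ and $H_4$. Then $\Cp(\Gamma)$ is hyperbolic and $X_{NP}(\Gamma)$ is a hyperbolic structure on $A_\Gamma$.
\end{corollary}

For Theorem \ref{T:DB} we compare $\Cp(\Gamma)$ with a \emph{quotient} of a graph of curves by a group generated by squares of Dehn twists. The relation between the groups is due to Allcock \cite{A1}. As in Brieskorn's fibration for $D_n$ \cite{Br,CP}, we regard the special puncture as a point moving in an orbifold. The quotient is then essentially a bundle of trees of the kind described by Kent, Leininger and Schleimer \cite{KLS}, and it retracts onto ``ladders'' as in the work of Mitra \cite{Mi} and Leininger, Mj and Schleimer \cite{LMS}. The new points are that ladders over geodesic segments lift isomorphically to the original graph of curves, and that this forces the quotient to be hyperbolic.

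For Theorem \ref{T:Exc} we start from the ball quotients of Couwenberg, Heckman and Looijenga \cite{CHL}. We check that the curvature criteria of Allcock \cite{A2} and Panov and Petrunin \cite{PP} apply to them, which gives an action on a CAT$(-1)$ space. We then recover $\Cp(\Gamma)$ by collapsing convex subsets, in the spirit of the coned-off Deligne complex of Martin and Przytycki \cite{MP}.

Section \ref{S:Pre} collects the prerequisites. In Section \ref{S:K} we build the quotient graph and show that it is hyperbolic. Theorems \ref{T:DB} and \ref{T:Exc} are proved in Sections \ref{S:DB} and \ref{S:Exc}. Section \ref{S:End} contains the proof of Corollary \ref{C:All} and lists the cases that remain open.

\section{Prerequisites}\label{S:Pre}

\subsection{Parabolic subgroups in spherical type}

Let $A$ be of spherical type. An irreducible parabolic subgroup $P$ has infinite cyclic center. We write $z_P$ for the generator with positive exponent sum. For $P=A_T$ it is the Garside element $\Delta_T$ or its square.

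\begin{proposition}\label{P:Sph}
Let $P,Q$ be irreducible parabolic subgroups of $A$.
\begin{itemize}
\item[(i)] \cite[Theorem 5.2]{Pa} The normalizer of $P$ is the centralizer of $z_P$.
\item[(ii)] \cite[Theorem 2.2]{CGGMW} If $P,Q$ are proper, they are equal or adjacent if and only if $z_P$ and $z_Q$ commute.
\item[(iii)] \cite[Sections 7--8]{CGGMW} Each $w\in A$ lies in a smallest parabolic subgroup $P_w$. One has $P_{w^j}=P_w$ for $j\neq0$, and $P_{z_P}=P$.
\item[(iv)] \cite{Go} A parabolic subgroup of $A$ contained in $A_T$ is a parabolic subgroup of $A_T$.
\end{itemize}
\end{proposition}

By (iii), $z_P$ has infinite order in $A/Z(A)$ when $P$ is proper.

\begin{lemma}\label{L:Closure}
Let $w\neq1$ belong to a proper parabolic subgroup, and let $Q$ be an irreducible factor of $P_w$. The centralizer of $w$ in $A/Z(A)$ permutes the irreducible factors of $P_w$. If it contains a non-zero power of $z_P$, for a vertex $P$ of $\Cp(\Gamma)$, then $d(P,Q)\leqslant1$.
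\end{lemma}

\begin{proof}
A central commutator has exponent sum zero, so it is trivial. Hence an element which commutes with $w$ modulo the center commutes with $w$, and so normalizes $P_w$. By (iv), the factors of $P_w$ are the maximal irreducible parabolic subgroups that it contains, so they are permuted.

In the second assertion, some $z_P^j$ with $j\neq 0$ therefore normalizes $Q$ and commutes with $z_Q$. By (iii), $z_Q$ normalizes $P$. Now apply (i) and (ii).
\end{proof}

\subsection{Braids and curves in types $D$ and $\widetilde B$}\label{S:Braids}

Let $\Gamma=D_n$ with $n\geqslant 4$ and $m=n-1$, or $\Gamma=\widetilde B_n$ with $n\geqslant3$ and $m=n$. The graph $\Gamma$ is a path $s_1,\ldots,s_m$ with one more vertex $s_0$ joined to $s_2$. In type $\widetilde B$ the edge $s_{n-1}s_n$ has label 4. Let $\iota$ be the automorphism exchanging $s_0$ and $s_1$, and put $\widehat A=A\rtimes\langle\iota\rangle$. This group acts on $\Cp(\Gamma)$.

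Let $\mathbb D$ be a disk with punctures $p,x_1,\ldots,x_n$ from left to right, followed in type $\widetilde B$ by a puncture $q$. In type $D$ there is no puncture $q$, and no curve encloses it. Let $\sigma_0,\ldots,\sigma_m$ be the standard half-twists and $\Delta^2$ the full twist. Let $\PP$ be the group of braids fixing $p$ and $q$, and let $N$ be the normal closure of $\sigma_0^4$ in $\PP$.

\begin{lemma}[see \cite{A1}]\label{L:Phi}
There is an epimorphism $\varphi:\PP\to\widehat A$ with $\sigma_0^2\mapsto\iota$ and $\sigma_i\mapsto s_i$ for $1\leqslant i<n$. In type $\widetilde B$, moreover, $\sigma_n^2\mapsto s_n$ and $\Delta^2\mapsto1$. Its kernel is $N$ in type $D$ and $N\langle\Delta^2\rangle$ in type $\widetilde B$.
\end{lemma}

\begin{proof}
In type $D$, the group $\PP$ is $A_{B_n}$, with standard generators $\sigma_0^2,\sigma_1,\ldots,\sigma_{n-1}$. In type $\widetilde B$, the linking number of $p$ and $q$ splits $\PP$ as the product of $\langle\Delta^2\rangle$ and the $n$-strand braid group of a twice punctured disk. The latter is $A_{\widetilde C_n}$, with standard generators $\sigma_0^2,\sigma_1,\ldots,\sigma_{n-1},\sigma_n^2$ \cite{A1}.

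Once $\iota^2=1$, the relation $\iota s_1\iota s_1=s_1\iota s_1\iota$ says that $s_0=\iota s_1\iota$ commutes with $s_1$. The other relations involving $s_0$ are conjugates under $\iota$ of those involving $s_1$. So we obtain a presentation of $\widehat A$.
\end{proof}

Put $G=\PP/N\langle\Delta^2\rangle$. This is a quotient of $\widehat A$ by a central subgroup, so it acts on $\Cp(\Gamma)$.

A \emph{curve} is an isotopy class of essential simple closed curves. For a curve $c$ in $\mathbb D$, let $\tau_c$ be its Dehn twist and let $\PP_c$ be the subgroup of $\PP$ supported inside $c$. Call $c$ \emph{admissible} unless the set of punctures it encloses is one of the following:
\[
\{p,x_i\},\qquad \{p,x_i,x_j\},\qquad \{p,q\},\qquad \{p,q,x_1,\ldots,x_n\}\setminus\{x_i\}.
\]
Call $c$ \emph{parabolic} if it is admissible and does not enclose both $p$ and $q$.

\begin{lemma}\label{L:Pc}
The formula $P(c)=\varphi(\PP_c)\cap A$ defines a $\PP$-equivariant surjection from the parabolic curves to the vertices of $\Cp(\Gamma)$. The element $\varphi(\tau_c^2)$ belongs to the center of $P(c)$.
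\end{lemma}

\begin{proof}
Equivariance is clear. The $\PP$-orbit of $c$ is determined by the number of $x_i$ it encloses and by whether it encloses $p$ and $q$. So each parabolic curve is in the orbit of a round one.

If $c$ is round and does not enclose $p$, then $\varphi(\PP_c)=\langle s_i,\ldots,s_j\rangle$ with $1\leqslant i\leqslant j\leqslant m$. If it encloses $p$, then $\varphi(\PP_c)=\langle s_0,\ldots,s_j\rangle\rtimes\langle\iota\rangle$ with $2\leqslant j<m$. All these values of $i,j$ occur, and up to $\iota$ they give all proper connected subgraphs of $\Gamma$. Finally, $\tau_c$ is central in $\PP_c$ and $A$ has index 2 in $\widehat A$.
\end{proof}

\subsection{Criteria for hyperbolicity}

A \emph{witness} for a graph of curves is a connected essential subsurface which cannot be made disjoint from any vertex. We use the following case of a theorem of Vokes; see \cite[Section 2.3]{CC} for the passage from boundary components to punctures.

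\begin{theorem}[{\cite[Corollary 1.5]{V}}]\label{T:Vokes}
Consider a connected subgraph of the curve graph of a punctured disk, invariant under the pure braid group. If no annulus is a witness and no two witnesses are disjoint, then the subgraph is hyperbolic in its own path metric.
\end{theorem}

\begin{theorem}[{\cite{MS}, \cite[Proposition 3.1]{Bo}}]\label{T:Guess}
Suppose that to each pair of vertices $a,b$ of a connected graph is assigned a connected subgraph $\gamma_{ab}$ containing them. Suppose that, for some constant $h$:
\begin{itemize}
\item[(i)] $\gamma_{ab}$ has diameter at most $h$ whenever $d(a,b)\leqslant1$;
\item[(ii)] $\gamma_{ab}$ lies in the $h$-neighborhood of $\gamma_{ac}\cup\gamma_{cb}$, for all $a,b,c$.
\end{itemize}
Then the graph is hyperbolic.
\end{theorem}

\begin{proposition}[{\cite[Proposition 2.6]{KR}}]\label{P:Cone}
Coning off a family of uniformly quasiconvex connected subgraphs of a hyperbolic graph yields a hyperbolic graph.
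\end{proposition}

We also record an elementary way of producing Lipschitz maps.

\begin{lemma}\label{L:Orbit}
Let a group act on connected graphs $\mathcal N$ and $\mathcal C$. Assume that $\mathcal N$ has finitely many orbits of edges, and that its vertex stabilizers have bounded orbits in $\mathcal C$. Choose representatives $a_i$ of the vertex orbits of $\mathcal N$ and arbitrary vertices $c_i$ of $\mathcal C$. Write each vertex of $\mathcal N$ in some way as $ga_i$ and send it to $gc_i$. The resulting map is Lipschitz and coarsely equivariant.
\end{lemma}

\begin{proof}
Another choice of $g$ moves $gc_i$ by at most the diameter of $\mathrm{Stab}(a_i)c_i$. This gives coarse equivariance. The Lipschitz bound then has to be checked on finitely many edges only.
\end{proof}

\section{A graph of curves for an orbifold}\label{S:K}

We keep the notation of Section \ref{S:Braids}.

\subsection{The graph $\K$}

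Let $\Sigma$ be the punctured sphere obtained from $\mathbb D$ by turning the boundary into a puncture $\infty$ and filling in $p$. By the Birman exact sequence \cite[Section 4.2]{FM}, point-pushing makes $\pi_1(\Sigma,p)$ a normal subgroup of $\PP/\langle\Delta^2\rangle$. The braid $\sigma_0^2$ pushes $p$ around $x_1$. So the image of $N$ is the normal subgroup of $\pi_1(\Sigma,p)$ generated by the squares of the loops around the $x_i$.

Consequently $G$ contains, as a normal subgroup, the fundamental group $\Pi$ of the orbifold $\mathcal O$ obtained from $\Sigma$ by making each $x_i$ a cone point of order 2. As $\chi(\mathcal O)<0$, we can fix a finite area hyperbolic structure $\mathcal O=\Pi\backslash\HH$, with cusps at $\infty$ and $q$. The universal cover $\widetilde\Sigma$ covers the complement of the elliptic points in $\HH$, and the deck group is the image of $N$.

Each curve $\alpha$ in $\Sigma$ has a geodesic representative $\alpha^*$ in $\mathcal O$. If $\alpha$ encloses two of the $x_i$ and nothing else, $\alpha^*$ is a simple geodesic arc joining these two cone points. Otherwise it is a simple closed geodesic in $\Sigma$. Distinct disjoint curves have disjoint representatives.

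The preimage of $\alpha^*$ in $\HH$ is a locally finite union of disjoint complete geodesics, the \emph{lines} of $\alpha$. The complementary components are the \emph{regions} of $\alpha$. They are the vertices of the dual tree $\T_\alpha$. For distinct disjoint curves $\alpha,\beta$ we define $\T_{\alpha\cup\beta}$ in the same way. Its vertices are the non-empty intersections of a region of $\alpha$ with a region of $\beta$. It maps to $\T_\alpha$ and $\T_\beta$ by collapsing edges, and these maps preserve segments and medians.

Fix a horoball neighborhood of $\infty$ missing every $\alpha^*$, and call the components of its preimage \emph{cusps}. In type $\widetilde B$, call a curve in $\Sigma$ \emph{exceptional} if it cuts off a disk containing only $\infty$ and one $x_i$. In type $D$, no curve is exceptional.

\begin{definition}
The graph $\K$ has three kinds of vertices:
\begin{itemize}
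\item ordinary vertices $(\alpha,R)$, where $\alpha$ is a non-exceptional curve in $\Sigma$ and $R$ is a region of $\alpha$;
\item exceptional vertices $(\alpha,R)$, where $\alpha$ is exceptional and $R$ is a region of $\alpha$ containing a cusp;
\item the cusps.
\end{itemize}
We join $(\alpha,R)$ to $(\beta,R')$ if $\alpha,\beta$ are distinct and disjoint and $R\cap R'\neq\emptyset$. We also join $(\alpha,R)$ to each cusp contained in $R$. The subgraph induced by the ordinary vertices is denoted by $\X$.
\end{definition}

The same definitions, with $\widetilde\Sigma$ in place of $\HH$, give trees $\widetilde\T_\alpha$, $\widetilde\T_{\alpha\cup\beta}$ and graphs $\widetilde\X\subset\widetilde\K$. Removing the elliptic points disconnects no region, so $\K=\widetilde\K/N$ and $\X=\widetilde\X/N$, multiple edges being identified.

The graph $\widetilde\K$ is a graph of curves, by the dictionary of \cite[Section 7]{KLS}. A point of $\widetilde\Sigma$ in a region of $\alpha$ is a path starting at $p$, and pushing back along this path turns $\alpha$ into a curve in $\Sigma\setminus\{p\}$. This identifies the regions of $\alpha$ with the curves in $\mathbb D$ which become $\alpha$ when $p$ is filled in. (When $\alpha^*$ is an arc, we obtain only those that do not enclose $p$.) Likewise, the cusps correspond to the curves enclosing all punctures but $p$. Curves lying over distinct disjoint curves of $\Sigma$ are disjoint exactly when their regions meet.

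Thus \emph{the vertices of $\widetilde\K$ are the admissible curves, and two of them are adjacent when they are disjoint and not isotopic in $\Sigma$}. In particular $G$ acts on $\K$ with finitely many orbits of edges, and $\Pi$ acts through its action on $\HH$.

Let $\mathcal B$ be the subgraph of the curve graph of $\Sigma$ induced by the non-exceptional curves.

\begin{lemma}\label{L:Up}
The graph $\widetilde\X$ is connected and hyperbolic. The graph $\X$ is connected, and if $\alpha\in\mathcal B$ and $R,R'$ are neighbors in $\T_\alpha$, then $(\alpha,R)$ and $(\alpha,R')$ are at distance $2$.
\end{lemma}

\begin{proof}
First, $\mathcal B$ is connected. In type $D$ it is the curve graph of a sphere with at least five punctures. In type $\widetilde B$ the curves not enclosing $q$ induce a copy of the connected graph $\Cp(\widetilde A_{n-1})$ \cite[Section 4]{CC}. Any other vertex of $\mathcal B$ has two of the $x_i$ outside it, so it is adjacent to this copy.

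Let $R,R'$ be regions of $\alpha$ sharing a line $\ell$, and let $\beta$ be adjacent to $\alpha$ in $\mathcal B$. The region of $\beta$ containing $\ell$ meets both $R$ and $R'$. This applies in $\HH$ and in $\widetilde\Sigma$. Since every edge of $\mathcal B$ lifts, $\X$ and $\widetilde\X$ are connected.

Let $c$ be any curve in $\mathbb D$. As $n\geqslant3$, one side of $c$ contains two of the $x_i$, and hence a curve enclosing just these two. So some vertex of $\widetilde\X$ can be made disjoint from $c$. It follows that no annulus is a witness. Two disjoint subsurfaces of $\mathbb D$ lie on opposite sides of some curve $c$, so they cannot both be witnesses. Theorem \ref{T:Vokes} applies.
\end{proof}

\subsection{Ladders}

A \emph{section} $u$ is a choice of a region $u(\alpha)$ for each $\alpha\in\mathcal B$, such that $u(\alpha\cup\beta):=u(\alpha)\cap u(\beta)$ is non-empty for each edge $\alpha\beta$. Call a point of $\HH$ \emph{generic} if it is not elliptic and lies on no line. A generic point, or a cusp, defines a section: take the regions containing it.

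For sections $u,v$, the \emph{ladder} $\Ld(u,v)$ is the subgraph of $\X$ induced by the vertices $(\alpha,R)$ with $R$ on the segment $[u(\alpha),v(\alpha)]$ of $\T_\alpha$. These definitions and the next lemma apply equally to $\widetilde\X$.

\begin{lemma}\label{L:Retract}
\begin{itemize}
\item[(i)] The median of three sections, taken in each tree $\T_\alpha$, is a section.
\item[(ii)] Every ladder is connected and isometrically embedded in $\X$.
\item[(iii)] If $(\alpha,R)$ and $(\beta,R')$ are adjacent in $\Ld(u,v)$, then $R\cap R'\in[u(\alpha\cup\beta),v(\alpha\cup\beta)]$.
\end{itemize}
\end{lemma}

\begin{proof}
The collapsing maps preserve medians, which gives (i). Define
\[
r(\alpha,R)=\bigl(\alpha,\mathrm{med}(u(\alpha),v(\alpha),R)\bigr).
\]
This map sends $\X$ to $\Ld(u,v)$ and fixes the latter. Suppose that $(\alpha,R)$ and $(\beta,R')$ are adjacent. The median $\Omega$ of $u(\alpha\cup\beta)$, $v(\alpha\cup\beta)$ and $R\cap R'$ is contained in the regions of both $r(\alpha,R)$ and $r(\beta,R')$. So $r$ sends edges to edges, proving (ii). If both vertices lie in the ladder, then $\Omega=R\cap R'$, proving (iii).
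\end{proof}

\begin{lemma}\label{L:Lift}
Let $z,w$ be generic points such that the geodesic segment $[z,w]$ contains no elliptic point. Lift it to a path in $\widetilde\Sigma$ with endpoints $\tilde z,\tilde w$. Then the projection $\widetilde\X\to\X$ restricts to an isomorphism $\Ld(\tilde z,\tilde w)\to\Ld(z,w)$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\mathcal B$. The segment $[z,w]$ crosses each line of $\alpha$ at most once. So the regions it visits in succession are distinct, and form the segment $[z(\alpha),w(\alpha)]$. The regions visited by the lifted path project to these. They are therefore also distinct, and form the segment $[\tilde z(\alpha),\tilde w(\alpha)]$ of $\widetilde\T_\alpha$. Hence the projection is bijective on vertices, and it clearly preserves adjacency.

Conversely, let $(\alpha,R)$ and $(\beta,R')$ be adjacent in $\Ld(z,w)$. By Lemma \ref{L:Retract}(iii), $R\cap R'$ contains a point of $[z,w]$. The corresponding point of the lifted path belongs to both lifted regions.
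\end{proof}

\begin{proposition}\label{P:X}
The graph $\X$ is hyperbolic.
\end{proposition}

\begin{proof}
For each vertex $a=(\alpha,R)$ choose a generic point $z_a\in R$, in such a way that no segment $[z_a,z_b]$ contains an elliptic point. This can be done inductively: $\X$ is countable, and each choice has to avoid only countably many geodesics.

Let $\delta\geqslant 1$ be such that geodesic triangles in $\widetilde\X$ are $\delta$-slim. By Lemmas \ref{L:Retract}(ii) and \ref{L:Lift}, the same holds in each ladder $\Ld_{ab}=\Ld(z_a,z_b)$, where geodesic quadrilaterals are then $2\delta$-slim. Choose a geodesic $\gamma_{ab}=\gamma_{ba}$ from $a$ to $b$ in $\Ld_{ab}$. It is also a geodesic of $\X$, so condition (i) of Theorem \ref{T:Guess} holds.

To check (ii), let $a,b,c$ be distinct and let $\mu$ be the median of the sections $z_a,z_b,z_c$. Put $\mathcal M=\Ld(\mu,\mu)$ and $\Ld_a=\Ld(z_a,\mu)$, and define $\Ld_b$ and $\Ld_c$ likewise. Then
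\[
\Ld_{ac}=\Ld_a\cup\Ld_c,\qquad \Ld_a\cap\Ld_c=\mathcal M,
\]
and similarly for the other pairs. By Lemma \ref{L:Retract}(iii), the first equality holds for edges as well as vertices. Hence $\gamma_{ac}$ meets $\mathcal M$. If $u$ and $u'$ are its first and last vertices in $\mathcal M$, then its subpaths $[a,u]$ and $[u',c]$ lie in $\Ld_a$ and $\Ld_c$ respectively. In the same way $\gamma_{bc}$ has subpaths $[b,v]\subset\Ld_b$ and $[v',c]\subset\Ld_c$, with $v,v'\in\mathcal M$.

Join the vertices $u,u',v,v'$ by geodesics of $\mathcal M$, which are geodesics of $\X$. We get:
\begin{itemize}
\item from a quadrilateral in $\Ld_{ab}$, that $\gamma_{ab}$ is within $2\delta$ of $[a,u]\cup[u,v]\cup[v,b]$;
\item from a quadrilateral in $\mathcal M$, that $[u,v]$ is within $2\delta$ of $[u,u']\cup[u',v']\cup[v',v]$;
\item from bigons in $\Ld_{ac}$ and $\Ld_{bc}$, that $[u,u']$ is within $\delta$ of $\gamma_{ac}$ and $[v',v]$ is within $\delta$ of $\gamma_{bc}$;
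\item from a triangle in $\Ld_c\subset\Ld_{ac}$, that $[u',v']$ is within $\delta$ of $[u',c]\cup[c,v']$.
\end{itemize}
So (ii) holds with $h=5\delta$.
\end{proof}

\begin{corollary}\label{C:K}
The graph $\K$ is connected and hyperbolic.
\end{corollary}

\begin{proof}
Let $\X^+$ be the subgraph induced by $\X$ and the cusps. The neighbors of a cusp $\xi$ in $\X$ form the isometrically embedded subgraph $\Ld(\xi,\xi)$. So $\X^+$ is hyperbolic, by Propositions \ref{P:X} and \ref{P:Cone}.

Distinct exceptional curves intersect, so no two exceptional vertices are adjacent. Let $(\alpha,R)$ be an exceptional vertex. Its neighbors are cusps contained in $R$ and ordinary vertices $(\beta,R')$, and both kinds occur. The side of $\alpha$ containing $\infty$ is a pair of pants, so $\beta$ lies on the other side and $R\subset R'$. Thus every neighbor of the first kind is adjacent to every neighbor of the second, and the set of neighbors has diameter at most 2 in $\X^+$. Therefore $\X^+$ is isometrically embedded and 1-dense in $\K$.
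\end{proof}

\begin{proposition}\label{P:Diam}
The graph $\K$ has infinite diameter.
\end{proposition}

\begin{proof}
Choose a filling closed geodesic in $\mathcal O$, so that it crosses itself and every $\alpha^*$ transversally. Let $g\in\Pi$ represent it, with axis $\ell$ and translation length $\lambda$. For each $\alpha$, every segment of $\ell$ of length $\lambda$ meets a line of $\alpha$.

The angles at which lines cross $\ell$ are bounded below, independently of $\alpha$. Otherwise, after translating by powers of $g$, we would find lines $\ell_i$ converging to $\ell$. Some translate $h\ell$ with $h\in\Pi$ crosses $\ell$, so $h\ell_i$ would cross $\ell_i$ for large $i$. This is impossible, as they are lines of the same curve.

Let $\mathrm{pr}$ be the orthogonal projection to $\ell$. By the angle bound, there is a constant $C$ such that any line crossing $\ell$ projects within $C$ of its crossing point. If two points of $\HH$ have projections more than $\lambda+2C$ apart, they are therefore separated by a line of $\alpha$, for every $\alpha$. Hence each region, and so each cusp, projects to a set of diameter at most $\lambda+2C$. Adjacent vertices have intersecting projections, while $\mathrm{pr}(g^jR)=g^j\mathrm{pr}(R)$. Thus $\langle g\rangle$ has unbounded orbits in $\K$.
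\end{proof}

\section{The graphs $\Cp(D_n)$ and $\Cp(\widetilde B_n)$}\label{S:DB}

We now show that $\Cp(\Gamma)$ is quasi-isometric to $\K$. The main step is to detect commutation in the quotient group $G$. For a vertex $a$ of $\K$, let $t_a\in G$ be the image of $\tau_c^2$, where $c$ is any admissible curve projecting to $a$. It does not depend on $c$, since $\tau_{\nu c}=\nu\tau_c\nu^{-1}$ for $\nu\in N$.

Lifting homeomorphisms of $(\mathcal O,p)$ to $\HH$ gives the usual action of $G$ on the circle $\partial\HH$, extending that of $\Pi$. If $a$ is a cusp, then $t_a$ pushes $p$ twice around $\infty$. It is a parabolic element of $\Pi$ fixing the center of $a$.

If $a=(\alpha,R)$, then $t_a$ is the lift of the squared twist about $\alpha$ which fixes the ideal boundary of $R$ pointwise. On the ideal boundary of the region across a boundary line $\ell$ of $R$, it agrees with a non-trivial hyperbolic element of $\Pi$ with axis $\ell$. This remains true when $\alpha^*$ is an arc: two lifts of $\alpha$ then run along $\ell$, and their shears add up.

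\begin{lemma}\label{L:Commute}
If $t_a$ and $t_b$ commute, then $d_\K(a,b)\leqslant2$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $a=(\alpha,R)$, and let $\T$ be $\T_\alpha$ or a tree $\T_{\alpha\cup\beta}$. Then $t_a$ acts on $\T$, and it fixes exactly the following vertices:
\begin{itemize}
\item the regions contained in $R$;
\item the regions outside $R$ which border on a boundary line $\ell$ of $R$.
\end{itemize}
Indeed, these are fixed. On the ideal boundary of a region of the second kind, $t_a$ acts as a hyperbolic element with axis $\ell$, and so preserves no other boundary line. As the fixed set is a subtree, it contains nothing else.

If $a$ and $b$ are cusps, the commuting parabolic elements $t_a,t_b$ have the same fixed point, so $a=b$.

Suppose that $a=(\alpha,R)$ and $b$ is a cusp. Then $t_a$ fixes the center of $b$, and hence the region of $\alpha$ containing $b$. A hyperbolic element of $\Pi$ fixes no parabolic point. By the observation, this region is $R$, so $a$ and $b$ are adjacent.

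Finally, let $a=(\alpha,R)$ and $b=(\beta,R')$. The squared twists about $\alpha$ and $\beta$ commute in the mapping class group of $\Sigma$, so these curves are equal or disjoint \cite[Section 3.3]{FM}. Then $t_a$ and $t_b$ act on $\T_{\alpha\cup\beta}$, which means $\T_\alpha$ if $\alpha=\beta$. They commute and each fixes a vertex, so they fix a common vertex $\Omega$.

We claim that the closures of $R$ and $R'$ in $\HH$ meet. This follows from the observation if $\Omega$ is contained in $R$ or in $R'$. Otherwise $t_a$ and $t_b$ act on the ideal boundary of $\Omega$ as hyperbolic elements with axes $\ell\subset\partial R$ and $\ell'\subset\partial R'$. Since they commute, $t_b$ preserves the pair of endpoints of $\ell$. So $\ell=\ell'$, which proves the claim.

If $\alpha\neq\beta$, their lines are disjoint. The claim then gives $R\cap R'\neq\emptyset$, so $a$ and $b$ are adjacent. If $\alpha=\beta$, then either $a=b$ or $R,R'$ are neighbors in $\T_\alpha$. In the latter case $\alpha$ is not exceptional, because only one side of an exceptional curve contains $\infty$. Lemma \ref{L:Up} now gives $d_\K(a,b)\leqslant 2$.
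\end{proof}

\begin{proposition}\label{P:QI}
The graphs $\Cp(\Gamma)$ and $\K$ are quasi-isometric.
\end{proposition}

\begin{proof}
For each vertex $P$ of $\Cp(\Gamma)$, choose a parabolic curve $c$ with $P(c)=P$, and let $\Psi(P)$ be its image in $\K$. If $P(c)$ and $P(c')$ are equal or adjacent, their centers commute. By Lemmas \ref{L:Pc} and \ref{L:Commute}, the images of $c$ and $c'$ in $\K$ are then at distance at most 2. So $\Psi$ is Lipschitz and coarsely $G$-equivariant.

For the opposite direction we use Lemma \ref{L:Orbit}. A vertex stabilizer of $\K$ is the image in $G$ of the stabilizer in $\PP$ of an admissible curve $c$. If $c$ is parabolic, this group fixes $P(c)$.

Otherwise $c$ encloses $p$, $q$ and between $1$ and $n-2$ of the $x_i$. So there is a parabolic curve $c'$ inside $c$, around $q$ and one $x_i$, and a parabolic curve $c''$ outside $c$, around two of the $x_i$. A braid stabilizing $c$ is a product $gh$, with $g$ supported inside $c$ and $h$ outside. Then $g$ fixes $P(c'')$ and $h$ fixes $P(c')$, whence
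\[
d\bigl(P(c'),ghP(c')\bigr)\leqslant 2\,d\bigl(P(c'),P(c'')\bigr).
\]

Lemma \ref{L:Orbit} thus provides a Lipschitz, coarsely equivariant map $\Phi:\K\to\Cp(\Gamma)$. Both graphs have finitely many orbits of vertices. Hence the coarsely equivariant maps $\Phi\Psi$ and $\Psi\Phi$ are at bounded distance from the identity.
\end{proof}

Theorem \ref{T:DB} follows from Corollary \ref{C:K} and Propositions \ref{P:Diam} and \ref{P:QI}.

\section{The graphs $\Cp(E_6)$, $\Cp(F_4)$ and $\Cp(H_3)$}\label{S:Exc}

In this section $(\Gamma,k)$ is one of $(H_3,3)$, $(F_4,3)$ and $(E_6,4)$, and $G$ denotes $A/Z(A)$.

\subsection{Three ball quotients}

Let $V$ be the complexified reflection representation of $W$, and let $V^\circ$ be the complement of its mirrors. We use the classical description $A=\pi_1(V^\circ/W)$; see \cite{Br,GM}. The local fundamental group at a vector with stabilizer $W_T$ is conjugate to $A_T$. In this local group, $\Delta_T^2$ is the loop given by scalar rotation normal to the fixed space of $W_T$. The group $G$ acts faithfully on the universal cover $Y$ of $\mathbb P(V^\circ)$ and contains $\pi_1(\mathbb P(V^\circ))$ with finite index.

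Let $E$ be the complex vector space with basis $(e_s)_{s\in S}$ and Hermitian form
\[
\langle e_s,e_s\rangle=2,\qquad \langle e_s,e_t\rangle=-2\cos(\pi/m_{st})/\sin(\pi/k)\quad(s\neq t).
\]
There is a representation $\rho:A\to U(E)$ in which $s$ multiplies $e_s$ by $e^{2\pi i/k}$ and fixes $e_s^\perp$. The non-zero multiples of the vectors $\rho(g)e_s$ are called \emph{roots}. For a parabolic subgroup $P$, let $E_P$ be the sum of the images of $\rho(g)-1$ for $g\in P$. Thus $E_{A_T}$ is spanned by the $e_t$, $t\in T$.

If $A_T$ is irreducible with Coxeter number $h$, the least eigenvalue of its Gram matrix is $2-2\cos(\pi/h)/\sin(\pi/k)$. So for $F_4$ the types $B_3$ are degenerate. For $E_6$ the types $A_1,A_2$ are positive definite, $A_3$ is semidefinite and degenerate, and $A_4,D_4,A_5,D_5$ are non-degenerate and indefinite.

The following is the case $\kappa=1-2/k$ of the uniformization theorem of Couwenberg, Heckman and Looijenga. See also \cite{De} for the monodromy groups.

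\begin{theorem}[{\cite[Section 6 and the tables in Section 8]{CHL}}]\label{T:CHL}
The form has signature $(|S|-1,1)$; let $\BB\subset\mathbb P(E)$ be the ball of negative lines. The image $\Lambda$ of $G$ in $PU(E)$ is a lattice. There is an equivariant holomorphic covering $Y\to\BB\setminus\Hy$, with deck group $\ker(G\to\Lambda)$, where $\Hy$ is the locally finite union of the following hyperplanes:
\begin{itemize}
\item the $E_P^\perp$ with $P$ of type $A_1$, which correspond to the mirrors of $W$;
\item for $\Gamma=E_6$, the $E_P$ with $P$ of type $A_5$ or $D_5$, which correspond to the divisors obtained by blowing up the points of $\mathbb P(V)$ of these types.
\end{itemize}
\end{theorem}

In particular, a meridian of a hyperplane of $\Hy$ has a non-zero power in common with $z_P$ in $G$, for some $P$ which defines that hyperplane as above.

We normalize the curvature of $\BB$ to be at most $-1$, pull the metric back to $Y$, and let $\widehat Y$ be the metric completion. A \emph{flat} is a proper subspace of $E$ which is an intersection of hyperplanes of $\Hy$ and contains a negative line.

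Consider a connected open set $U\subset\BB$ and a one-parameter group of isometries $(\theta_t)$ preserving $U\setminus\Hy$, of one of the following two kinds.
\begin{itemize}
\item[(a)] There is a flat $F$ contained in every hyperplane of $\Hy$ that meets $U$. The set $U$ is either a ball centered on $F$, or a tubular neighborhood of the set of points of $F$ lying on no further hyperplane. The map $\theta_t$ is the identity on $F$ and multiplication by $e^{2\pi it}$ on $F^\perp$.
\item[(b)] The set $U$ is a horoball at a cusp of $\Lambda$, and every hyperplane of $\Hy$ that meets $U$ passes through this cusp. The $\theta_t$ are the vertical translations at the cusp, parametrized so that $\theta_1\in\Lambda$.
\end{itemize}

\begin{lemma}\label{L:Flow}
Let $O\subset Y$ be a component of the preimage of $U\setminus\Hy$. There is an element $w\neq1$ of a proper parabolic subgroup of $A$ whose image in $G$ commutes with every $g\in G$ that preserves $O$ and acts on $\BB$ commuting with $(\theta_t)$.
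\end{lemma}

\begin{proof}
The flow $(\theta_t)$ lifts to $O$. Its time-one map is the restriction of an element $w_0\in G$, which commutes with every $g$ as in the statement. This element has infinite order. In case (a) it is a loop with linking number one about a hyperplane containing $F$, and in case (b) it maps to $\theta_1$.

In both cases the orbit $t\mapsto\theta_t(y)$ of a point of $U\setminus\Hy$ extends to a holomorphic map from the upper half-plane to $U\setminus\Hy$. Its lift $\psi$ to $O$ satisfies $\psi(t+1)=w_0\psi(t)$. Choose $j>0$ with $w_0^j\in\pi_1(\mathbb P(V^\circ))$. Then $\psi$ descends to a holomorphic map from a punctured disk to $\mathbb P(V^\circ)$, whose loop around the puncture represents $w_0^j$.

View the simple roots of $W$ as coordinates on $V$. For two of them joined by an edge of $\Gamma$, their ratio omits $0$, $\infty$ and a third value on $\mathbb P(V^\circ)$. By Picard's theorem this ratio is meromorphic at the puncture. As $\Gamma$ is connected, the map extends to a map from the whole disk to $\mathbb P(V)$. So $w_0^j$ lies in the local fundamental group at a point of $\mathbb P(V)$, and hence in the image of a proper parabolic subgroup.
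\end{proof}

\subsection{The space $\widehat Y$ is CAT$(-1)$}

Call a finite set of complex lines through the origin of $\mathbb C^2$ \emph{dense} if every complex line through the origin makes an angle at most $\pi/4$ with one of them. A set containing two orthogonal lines is dense.

So is a non-empty set invariant under an irreducible subgroup of $U(2)$. To see this, identify $\mathbb P^1$ with the unit sphere of $\mathbb R^3$, which doubles angles. The sum of the points of the set is an invariant vector, hence zero, so the set meets every closed hemisphere.

\begin{theorem}\label{T:CAT}
\begin{itemize}
\item[(i)] \cite{PP} The completed universal cover of the complement of a dense set of lines in $\mathbb C^2$ is CAT$(0)$.
\item[(ii)] \cite[Theorem 1.3]{A2} Suppose that for each $y\in\BB$ the complement of $T_y\Hy$ in $T_y\BB$ is aspherical and its completed universal cover is CAT$(0)$. Then $\widehat Y$ is CAT$(-1)$.
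\end{itemize}
\end{theorem}

Allcock states (ii) in terms of the tangent spaces of $\widehat Y$, which he shows to be completed covers of these complements. Here they are the universal ones. Indeed, the local fundamental group at $y$ injects into $\pi_1(\BB\setminus\Hy)$, as one sees by filling in the hyperplanes that miss $y$.

Call a flat \emph{irreducible} if the normals to the hyperplanes of $\Hy$ containing it cannot be divided into two non-empty mutually orthogonal families.

\begin{proposition}\label{P:Flats}
Let $F$ be an irreducible flat of codimension at least $2$. Then $F$ has codimension $2$, and the hyperplanes of $\Hy$ containing $F$ cut out a dense set of lines in $F^\perp$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:Flow} to a tubular neighborhood $U$ as in (a), chosen invariant under the stabilizer $\Lambda_F$. Let $Q$ be an irreducible factor of $P_w$.

Let $H$ be a hyperplane of $\Hy$ containing $F$. It has a meridian preserving $O$, which therefore commutes with $w$. By Lemma \ref{L:Closure}, $H$ is defined by a subgroup $P$ equal or adjacent to $Q$. It follows that \emph{the normal to $H$ is either orthogonal to $E_Q$ or a root in $E_Q$}. This is clear if one of $P,Q$ contains the other. If they commute, then the normal line, being $E_P$ or $E_P^\perp$, is preserved by each reflection generating $\rho(Q)$. So it is orthogonal or parallel to the root of each of these reflections.

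Since $F$ is irreducible, one of the following holds:
\begin{itemize}
\item[(1)] all the normals are roots, and $F^\perp\subset E_Q$;
\item[(2)] $E_Q\subset F$.
\end{itemize}
Observe also that we are done whenever $F$ has codimension 2 and all the normals are roots. In that case the corresponding reflections generate an irreducible subgroup of $U(F^\perp)$ which preserves the set of lines.

This settles $H_3$, and for $F_4$ it only remains to exclude codimension 3. In that case $F$ is a negative line and contains no root, so (2) fails. Case (1) fails too, since $F^\perp$ is positive definite and $B_3$ is degenerate.

Now let $\Gamma=E_6$. As $\Gamma$ is a tree, we may multiply the $e_s$ by unit scalars so that $\langle e_s,e_t\rangle=1\pm i$ for each edge $st$. Then $\rho(A)$ preserves $L=\bigoplus\mathbb Z[i]e_s$, so the lattice $\Lambda$ has finite index in $PU(L)$. The subspace $F$ is defined over $\mathbb Q(i)$. By the theorems of Borel--Harish-Chandra and Borel, $\Lambda_F$ acts on $F$ as a lattice, and each of its finite index subgroups acts irreducibly.

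Since $U\setminus\Hy$ is connected, each element of $\Lambda_F$ lifts to an element of $G$ preserving $O$. By Lemmas \ref{L:Flow} and \ref{L:Closure}, a finite index subgroup of $\Lambda_F$ preserves $E_Q$. Hence $E_Q\cap F$ is $0$ or $F$.

In case (1), as $E_Q\neq E$, we get $E_Q=F^\perp$. This space is positive definite, so it has dimension 2 and we are done by the observation above.

In case (2) we get $E_Q=F$. This space contains a negative line and has dimension at most 4, so $Q$ is of type $A_4$ or $D_4$, and $F$ has codimension 2. It remains to check density. Number the vertices of $E_6$ so that $1,3,4,5,6$ is a path and $2$ is joined to $4$. Let $T=\{1,2,3,4,5\}$, which is of type $D_5$. Conjugation by $\Delta_T$ exchanges the generators 2 and 5 and fixes 1, 3 and 4.

\emph{Type $A_4$.} All parabolic subgroups of this type are conjugate, so we may take $Q=A_{\{1,3,4,5\}}$. The root $v=\rho(\Delta_T)e_6\in L$ is orthogonal to $F$. So is the vector $u$ dual to $e_2$, which is normal to the hyperplane of type $A_5$ spanned by the other basis vectors. The Gram determinants of $A_5$ and $E_6$ are $-8$ and $-24$, so $\langle u,u\rangle=1/3$. The Cauchy-Schwarz inequality in $F^\perp$ gives $|\langle u,v\rangle|^2\leqslant2/3$. As $\langle u,v\rangle\in\mathbb Z[i]$, it vanishes. So the set of lines contains two orthogonal ones.

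\emph{Type $D_4$.} We may take $Q=A_{\{2,3,4,5\}}$. Put $J=\rho(\Delta_T)$. As $\Delta_T$ has length 20, $\det J=i^{20}=1$. The map $J$ fixes the line $E_{A_T}^\perp$ pointwise. On the irreducible module $E_{A_T}$, the map $J^2$ is a scalar $\zeta\in\mathbb Q(i)$ with $\zeta^5=1$. So $J^2=1$.

Now $J$ exchanges $\mathbb Ce_2$ and $\mathbb Ce_5$, and multiplies the non-orthogonal vectors $e_3,e_4$ by the same sign. So it has determinant $-1$ on $F$, and hence on $F^\perp$. It therefore acts on $F^\perp$ as an involution whose fixed line is $E_{A_T}^\perp$. The other subgraph $T'$ of type $D_5$ gives a second involution, with the different fixed line $E_{A_{T'}}^\perp$. Either these two normals are orthogonal, or the two involutions generate an irreducible group. In both cases the set of lines is dense.
\end{proof}

\begin{corollary}\label{C:CAT}
The space $\widehat Y$ is CAT$(-1)$.
\end{corollary}

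\begin{proof}
By Proposition \ref{P:Flats}, each $T_y\BB\setminus T_y\Hy$ is an orthogonal product of a Euclidean space, copies of $\mathbb C\setminus\{0\}$, and complements of dense sets of lines in $\mathbb C^2$. Each factor is aspherical, the last ones being $\mathbb C^*$-bundles over punctured spheres. The completed universal cover of $\mathbb C\setminus\{0\}$ is a cone of infinite angle, which is CAT$(0)$. Now apply both parts of Theorem \ref{T:CAT}.
\end{proof}

\subsection{From $\widehat Y$ to parabolic subgroups}

\begin{proposition}\label{P:Map}
There are $\varepsilon>0$ and a coarsely Lipschitz map $f:\widehat Y\to\Cp(\Gamma)$ such that $d(f(y),P)\leqslant1$ for every vertex $P$ and every $y$ with $d(y,z_P^2y)<\varepsilon$.
\end{proposition}

\begin{proof}
Choose a $\Lambda$-invariant family of disjoint horoballs at the cusps, each as in (b). This is possible because a cusp stabilizer acts cocompactly on a horosphere. So the hyperplanes meeting the horosphere fall into finitely many orbits, and those which miss the cusp penetrate the horoball to a bounded depth.

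Add finitely many orbits of small balls to obtain a locally finite open cover $\mathcal U$ of $\BB$. We choose each ball so that it meets only hyperplanes through its center, and is disjoint from its translates by elements not fixing the center. There are finitely many orbits of intersecting pairs in $\mathcal U$. There is also $\varepsilon>0$ such that each ball of radius $3\varepsilon$ lies in a member of $\mathcal U$.

A \emph{patch} is a component of the preimage in $Y$ of some $U\setminus\Hy$, with $U\in\mathcal U$. Let $\mathcal N$ be the intersection graph of the patches; it is connected. For $U,U'\in\mathcal U$ the set $(U\cap U')\setminus\Hy$ is connected, by convexity. So the deck group is transitive on the intersecting pairs of patches over $(U,U')$, and $\mathcal N$ has finitely many $G$-orbits of edges.

Let $O_i$ represent the orbits of patches. If $O_i$ lies over a ball missing $\Hy$, its stabilizer is finite, and we let $Q_i$ be any vertex. Otherwise Lemma \ref{L:Flow} applies; for a ball, $F$ is the intersection of the hyperplanes through the center. It gives an element $w_i$ centralized by the stabilizer of $O_i$. We let $Q_i$ be an irreducible factor of $P_{w_i}$. By Lemma \ref{L:Closure}, $Q_i$ has finite orbit under this stabilizer. Lemma \ref{L:Orbit} now gives a Lipschitz map $\Phi:\mathcal N\to\Cp(\Gamma)$, $gO_i\mapsto gQ_i$.

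Let $y\in\widehat Y$. Any two points of $Y$ at distance less than $\varepsilon$ from $y$ are joined in $Y$ by a path of length less than $2\varepsilon$. So all such points lie in a single patch, which we call $O(y)$. Put $f(y)=\Phi(O(y))$. If $d(y,y')<\varepsilon$, then $O(y)$ meets $O(y')$. As $\widehat Y$ is geodesic, $f$ is coarsely Lipschitz.

Suppose that $d(y,z_P^2y)<\varepsilon$. Then $z_P^2O(y)$ meets $O(y)$, so these patches are equal by the choice of $\mathcal U$. Write $O(y)=gO_i$ with $f(y)=gQ_i$. Since $z_P$ has infinite order in $G$, the stabilizer of $O_i$ is infinite. So $w_i$ is defined and $z_P^2$ commutes with $gw_ig^{-1}$. Lemma \ref{L:Closure} gives $d(P,gQ_i)\leqslant1$.
\end{proof}

For a vertex $P$ of $\Cp(\Gamma)$, let $C_P=\{y\in\widehat Y\mid d(y,z_P^2y)\leqslant\varepsilon/2\}$. By Corollary \ref{C:CAT}, this is a closed convex set.

\begin{lemma}\label{L:CP}
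Each $C_P$ is non-empty. If $P$ and $Q$ are adjacent, then $C_P\cap C_Q\neq\emptyset$.
\end{lemma}

\begin{proof}
For the first claim we may assume $P=A_T$. Take a generic vector $v_0$ in the fixed space of $W_T$ and a generic vector $v_1$ orthogonal to that space. The map $u\mapsto[v_0+uv_1]$ sends a small punctured disk to $\mathbb P(V^\circ)$, and the loop around the puncture represents $\Delta_T^2$. Lift it to a holomorphic map $\psi$ from the upper half-plane to $Y$, with $\psi(t+1)=\Delta_T^2\psi(t)$.

The map $Y\to\BB$ is a holomorphic local isometry, so $\psi$ is Lipschitz for the hyperbolic metric, by the Schwarz lemma. Letting $\mathrm{Im}\,t\to\infty$, we find points with arbitrarily small displacement under $\Delta_T^2$. The same holds for its power $z_P^2$.

If $P$ and $Q$ are adjacent, then $z_Q^2$ preserves $C_P$. So it commutes with the nearest point projection to $C_P$, which is 1-Lipschitz. The projection of any point of $C_Q$ therefore lies in $C_P\cap C_Q$.
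\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Exc}]
Choose a point $y_P\in C_P$ for each vertex $P$. Let $\gamma_{PQ}$ be the $r$-neighborhood of $f([y_P,y_Q])$. By Proposition \ref{P:Map}, we can fix $r$ so that every $\gamma_{PQ}$ is connected and contains $P$ and $Q$. Triangles in $\widehat Y$ are 1-slim and $f$ is coarsely Lipschitz, which gives condition (ii) of Theorem \ref{T:Guess}.

Suppose $d(P,Q)\leqslant1$, and take $y\in C_P\cap C_Q$. The segment $[y_P,y_Q]$ is within distance 1 of $[y_P,y]\cup[y,y_Q]$, which lies in $C_P\cup C_Q$. By Proposition \ref{P:Map}, $f(C_P\cup C_Q)$ is within distance 2 of $P$. So $\gamma_{PQ}$ has uniformly bounded diameter, which is condition (i).
\end{proof}

\section{Hyperbolic structures and remaining cases}\label{S:End}

\begin{proof}[Proof of Corollary \ref{C:All}]
By the classification of finite Coxeter groups, $\Gamma$ is one of $A_n$, $B_n$, $D_n$, $E_6$, $F_4$ and $H_3$. The first two cases are in \cite{MM} and \cite{CC}, and the others are Theorems \ref{T:DB} and \ref{T:Exc}. The Cayley graph of $A_\Gamma$ with respect to $X_{NP}(\Gamma)$ is quasi-isometric to $\Cp(\Gamma)$ by \cite[Proposition 4.4]{CW}.
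\end{proof}

Our arguments do not settle the whole conjecture. For $E_7$, $E_8$ and $H_4$, the ball quotients with $k=3$ have irreducible flats of codimension at least 3. The required analogue of Theorem \ref{T:CAT}(i) is then part of the ramification conjecture of \cite{PP}. Among the infinite families of spherical or euclidean type, only $\widetilde D_n$ is left. There, two points move in the orbifold, and the fibers over $\mathcal B$ are no longer trees.

\begin{problem}\rm
Is $\Cp(\Gamma)$ hyperbolic for $E_7$, $E_8$, $H_4$, $\widetilde D_n$ and the exceptional euclidean types?
\end{problem}

\end{document}
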